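\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\Ass{\operatorname{Ass}}
\newcommand\gr{\operatorname{gr}}
\newcommand\RV{\mathcal{RV}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\onu{\overline{\nu}}

\begin{document}

\title{On sums of powers, Rees valuations and linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I_1,\dots,I_r$ be ideals in a Noetherian ring. We prove that the integral closures of all sums of products of these ideals have finitely many associated primes in total, and that their primary decompositions grow linearly with the degree. This settles the linear growth problem for the integral closures of the ideals $I_1^{a_1}+\dots+I_r^{a_r}$. We also show that the number of Rees valuations of these ideals is bounded, that their multiplicity is the minimum of finitely many polynomials in the exponents, and that their asymptotic Samuel function is piecewise linear in the reciprocals of the exponents. No assumption on characteristic, excellence or dimension is needed.
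\end{abstract}

\tableofcontents

\section{Introduction}

This paper belongs to the asymptotic theory of ideals, and its methods come from polyhedral geometry.

\subsection{Background}

The primary decompositions of the powers of one ideal are controlled by the following classical theorem.

\begin{thm}[Brodmann \cite{Br}, Swanson \cite{Sw}; Ratliff \cite{Ra}, Sharp \cite{Sh}]\label{classical}
Let $I$ be an ideal in a Noetherian ring. There are a finite set $\Lambda$ of primes and an integer $C$ such that, for all $n\geq1$, both $I^n$ and its integral closure $\overline{I^n}$ have a primary decomposition in which each component has radical $P\in\Lambda$ and contains $P^{Cn}$.
\end{thm}

The bound $Cn$ is known as \emph{linear growth}. Both conclusions extend to products $I_1^{a_1}\cdots I_r^{a_r}$, see \cite{KMR} and \cite{Y1}. Much less is known about the sums
\[J_a=I_1^{a_1}+\dots+I_r^{a_r},\qquad a\in\Z_{>0}^r.\]
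These include the Frobenius powers of an ideal, and their linear growth was asked about in connection with tight closure, see \cite{SS} and \cite{Y2}. Katzman \cite{Ka} showed that the $J_a$ can have infinitely many associated primes in total. Polstra \cite{Po} proved both conclusions of Theorem~\ref{classical} when the $I_j$ are generated by the members of a permutable regular sequence. We study the problem for integral closures.

\begin{question}\label{mainq}
Does Theorem~\ref{classical} hold for the ideals $\overline{J_a}$, with $\max_j a_j$ in place of $n$?
\end{question}

For one ideal, or for products, a fixed finite set of Rees valuations cuts out all the integral closures, and the corresponding valuation ideals give the required decomposition. For sums this argument breaks down. The Rees valuations of $J_a$ move with $a$, and already in $k[x,y]$ decompositions into integrally closed components can have quadratic growth (Example~\ref{quadratic}).

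\subsection{First main theorem: Linear growth}

We answer Question~\ref{mainq} affirmatively, for all ideals built from the $I_j$ by sums and products. For $\alpha\in\N^r$ and a finite non-empty set $S\subseteq\N^r$ put
\[I^\alpha=I_1^{\alpha_1}\cdots I_r^{\alpha_r},\qquad I^S=\sum_{\alpha\in S}I^\alpha.\]
We say that $S$ has \emph{degree at most $d$} if $d\geq 1$ is an integer and $\alpha_1+\dots+\alpha_r\leq d$ for all $\alpha\in S$.

\begin{thm}[Theorem~\ref{growth}]\label{main1}
Let $I_1,\dots,I_r$ be ideals in a Noetherian ring $R$. There are a finite set $\Lambda$ of primes and an integer $C$ such that, for every $S$ of degree at most $d$, the ideal $\overline{I^S}$ has a primary decomposition in which each component has radical $P\in\Lambda$ and contains $P^{Cd}$.
\end{thm}

For excellent rings containing $\mathbb{Q}$, the finiteness of $\Lambda$ can also be read off from a common log resolution of the $I_j$. We know of no earlier proof of the linear bound, even for those rings.

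We do not decide the linear growth question for the ideals $J_a$ themselves. We do prove both conclusions, without integral closure, for the weighted ideals $\sum_{w\cdot\alpha\geq t}I^\alpha$, uniformly in the real weights $w$ (Theorem~\ref{weightedgrowth}). In particular they hold for a family of ideals lying between $J_{ra}$ and $J_a$.

\subsection{Second main theorem: Rees valuations}

Although the Rees valuations of $I^S$ vary with $S$, their number does not depend on the size of the exponents.

\begin{thm}[Theorem~\ref{count}]\label{main2}
Let $I_1,\dots,I_r$ be ideals in a Noetherian domain. There is a constant $C$ such that every non-zero proper ideal of the form $I^S$ has at most $C(\#S)^{\lfloor r/2\rfloor}$ Rees valuations. In particular, the number of Rees valuations of $J_a$ is bounded independently of $a$.
\end{thm}

The exponent $\lfloor r/2\rfloor$ is optimal (Remark~\ref{sharp}). Together with a theorem of Dine \cite{Di}, this gives a uniform bound for the Shilov boundaries of the domains $\{|g_i|^{a_i}\leq|\varpi|^{b_i}\}$ over any Tate ring with a Noetherian ring of definition (Corollary~\ref{shilov}).

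\subsection{Third main theorem: Numerical invariants}

For a system of parameters $x_1,\dots,x_r$, Lech's formula \cite{Le} says that $e(x_1^{a_1},\dots,x_r^{a_r})=a_1\cdots a_r\,e(x_1,\dots,x_r)$. For arbitrary ideals the single monomial is replaced by a minimum of polynomials.

\begin{thm}[Theorems~\ref{mult} and~\ref{samuel}]\label{main3}
Let $I_1,\dots,I_r$ be ideals in a Noetherian ring $R$.
\begin{enumerate}[(1)]
\item If $(R,\mathfrak m)$ is local and $I_1+\dots+I_r$ is $\mathfrak m$-primary, there are finitely many homogeneous polynomials $H_1,\dots,H_s$ of degree $\dim R$, with coefficients in $\N$, such that $e(J_a)=\min_k H_k(a)$ for all $a\in\Z_{>0}^r$.
\item For each $g\in R$, the asymptotic Samuel function $\onu_{J_a}(g)$ is either infinite for all $a$, or is a piecewise linear function of $(1/a_1,\dots,1/a_r)$ with finitely many pieces and rational coefficients.
\end{enumerate}
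\end{thm}

For instance, $e(x^a,y^b,(x+y)^c)=\min(ab,bc,ca)$ in $k[[x,y]]$.

\subsection{Ideas behind the proofs}

Giving $I_j$ the weight $w_j$ defines an order function $\nu_w$ on $R$. We show that the space of weights is covered by finitely many cones on each of which $w\mapsto\nu_w(g)$ is concave, for all $g$ at once. To prove linear growth at a prime $P$, we add $P$ to the list of ideals and split each weight vector inside its cone into two parts. The first part gives $P$ weight zero, and the second is bounded by a constant times the weight of $P$. Concavity then yields an Artin--Rees lemma with a linear bound.

The cones come from the Gr\"obner fan of Mora--Robbiano \cite{MR} and Bayer--Morrison \cite{BM}. We need it with coefficients in a Noetherian ring, and we construct it by Sikora's compactness argument \cite{Si}. Fans adapted to several filtrations were used by Sabbah \cite{Sa} for $\mathcal D$-modules. For skeleta of regular models, concavity of $v\mapsto v(g)$ along faces plays a similar role in \cite{BFJ}. For algebras of finite type over a field and for affinoid algebras, polyhedrality theorems for valuations are due to Bieri--Groves \cite{BG} and Ducros \cite{Du}.

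\subsection{Outline of the paper}

Section~\ref{sec:bases} contains the Gr\"obner theory that we need. In Section~\ref{sec:fan} we apply it to weighted filtrations. Theorems~\ref{main1}, \ref{main2} and~\ref{main3} are proved in Sections~\ref{sec:growth}, \ref{sec:rees} and~\ref{sec:numerical}, respectively.

\subsection{Notation and terminology}

Throughout, $R$ is a commutative Noetherian ring, $I_1,\dots,I_r$ are ideals of $R$ and $M$ is a finitely generated $R$-module. We write $\N=\{0,1,2,\dots\}$, and $|\alpha|$ is the sum of the entries of $\alpha$. For $w\in\R_{\geq0}^r$ we put $w(S)=\min_{\alpha\in S}w\cdot\alpha$. Length is denoted by $\ell$, and $H^0_P(L)$ is the submodule of elements of $L$ killed by a power of $P$.

A \emph{valuation on $R$} is a map $v\colon R\to[0,\infty]$ with $v(0)=\infty$, $v(1)=0$, $v(gh)=v(g)+v(h)$ and $v(g+h)\geq\min(v(g),v(h))$. We write $v(J)=\min_{g\in J}v(g)$. We use the valuative criterion \cite[Theorem~6.8.3]{SH}: $g\in\overline J$ if and only if $v(g)\geq v(J)$ for every valuation $v$ on $R$.

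\section{Universal Gr\"obner bases over Noetherian rings}\label{sec:bases}

Let $E=M[T_0,\dots,T_m]$, graded by total degree, and let $K=\bigoplus_D K_D$ be a graded $R[T_0,\dots,T_m]$-submodule. An \emph{order} is a translation-invariant total order $\prec$ on $\Z^{m+1}$. We only compare exponents of the same degree, so no well-ordering is required. The symbol $\leq$ between exponents refers to the componentwise order.

For $\beta\in\N^{m+1}$, let $N_{\prec,\beta}$ be the set of $x\in M$ such that $K_{|\beta|}$ contains an element
\[xT^\beta+\sum_{\gamma\succ\beta}x_\gamma T^\gamma.\]
Then $\bigoplus_\beta N_{\prec,\beta}T^\beta$ is a submodule of $E$, so it is finitely generated. Hence a basis in the following sense exists for every order.

\begin{mydef}[Basis]
A \emph{$\prec$-basis} is a finite set $G$ of non-zero homogeneous elements $\varphi\in K$ whose lowest terms $x_\varphi T^{\beta_\varphi}$ satisfy
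\[N_{\prec,\beta}=\sum_{\varphi\in G,\ \beta_\varphi\leq\beta}Rx_\varphi\qquad\text{for all }\beta.\]
\end{mydef}

Fix a $\prec$-basis $G$. For each $\beta$, choose a set $Z_\beta\subseteq M$ of representatives of $M/N_{\prec,\beta}$ with $0\in Z_\beta$. Call an element of $E_D$ \emph{reduced} if its coefficient at each $\beta$ lies in $Z_\beta$.

\begin{lemma}\label{normalform}
Every $h\in E_D$ is congruent modulo $K_D$ to a unique reduced element $h^{\mathrm{red}}$. Let $\lambda$ be a real linear form with $\lambda(\gamma)\geq\lambda(\beta_\varphi)$ for every exponent $\gamma$ of every $\varphi\in G$. If all exponents of $h$ satisfy $\lambda\geq t$, then so do all exponents of $h^{\mathrm{red}}$, and $h-h^{\mathrm{red}}$ is an $R$-linear combination of elements $T^{\beta-\beta_\varphi}\varphi$ with $\lambda(\beta)\geq t$.
\end{lemma}
\begin{proof}
Go through the exponents $\beta$ of degree $D$ in increasing order. Suppose that the current coefficient $x$ at $\beta$ differs from its representative $z\in Z_\beta$. Then $x\neq0$. Write $x-z=\sum_{\beta_\varphi\leq\beta}c_\varphi x_\varphi$ and subtract $\sum c_\varphi T^{\beta-\beta_\varphi}\varphi$. This turns $x$ into $z$ and otherwise affects only exponents $\gamma\succ\beta$ with $\lambda(\gamma)\geq\lambda(\beta)$. Existence and the assertions about $\lambda$ follow.

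If two distinct reduced elements were congruent, the lowest coefficient of their difference would lie in $N_{\prec,\beta}$ and be a difference of two distinct elements of $Z_\beta$. This is impossible.
\end{proof}

\begin{lemma}\label{open}
If an order $\prec'$ selects the same lowest term as $\prec$ in each element of $G$, then $G$ is a $\prec'$-basis.
\end{lemma}
\begin{proof}
The inclusion $N_{\prec,\beta}\subseteq N_{\prec',\beta}$ is clear. Conversely, let $h\in K_D$ have $\prec'$-lowest term $xT^\beta$. By hypothesis, the procedure of Lemma~\ref{normalform} also works if we go through the exponents in $\prec'$-increasing order. It produces a reduced element of $K_D$, which is zero by uniqueness. Its coefficient at $\beta$ is the representative of $x$, so $x\in N_{\prec,\beta}$.
\end{proof}

\begin{prop}\label{universal}
There are finite sets $G_1,\dots,G_s$ such that, for every order $\prec$, one of the $G_k$ is a $\prec$-basis.
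\end{prop}
\begin{proof}
Identify an order with its set of positive elements. The orders then form a closed, hence compact, subset of $\{0,1\}^{\Z^{m+1}}$. Having prescribed lowest terms on a finite set is an open condition. By Lemma~\ref{open}, a $\prec$-basis is therefore a basis for all orders near $\prec$. We conclude by compactness.
\end{proof}

\section{Weighted filtrations and their fan}\label{sec:fan}

\begin{mydef}[Weighted filtration]
For $w\in\R^r_{\geq0}$ and $t\in\R$ put
\[F_w^t=\sum_{w\cdot\alpha\geq t}I^\alpha,\qquad F_w^{>t}=\sum_{w\cdot\alpha>t}I^\alpha,\qquad \gr_wM=\bigoplus_tF_w^tM/F_w^{>t}M,\]
where $\alpha$ runs over $\N^r$. For $g\in R$ put
\[\nu_w(g)=\sup\{t\mid g\in F_w^t\},\qquad \onu_w(g)=\lim_{n\to\infty}\nu_w(g^n)/n\in[0,\infty].\]
\end{mydef}

The function $2^{-\onu_w}$ is the spectral seminorm of the seminorm $2^{-\nu_w}$. Hence \cite[\S1.3.2]{BGR} the limit exists, $\onu_w\geq\nu_w$, and
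\begin{equation}\label{seminorm}
\onu_w(g^n)=n\onu_w(g),\quad \onu_w(gh)\geq\onu_w(g)+\onu_w(h),\quad \onu_w(g+h)\geq\min(\onu_w(g),\onu_w(h)).
\end{equation}
Moreover, $\onu_w(g)$ is increasing and positively homogeneous in $w$. For $a\in\Z_{>0}^r$, $w=(1/a_1,\dots,1/a_r)$ and integers $n\geq r$ we have
\begin{equation}\label{sandwich}
J_a^n\subseteq F_w^n\subseteq J_a^{n-r},
\end{equation}
because $\sum\alpha_j/a_j\geq n$ implies $\sum\lfloor\alpha_j/a_j\rfloor>n-r$.

Choose $f_1,\dots,f_m\in R$ and indices $\kappa(i)\in\{1,\dots,r\}$ such that $I_j$ is generated by the $f_i$ with $\kappa(i)=j$. Let $T_i$ act on $\gr_wM$ through $f_i$, with degree $w_{\kappa(i)}$. This presents $\gr_wM$ as a quotient of $M[T_1,\dots,T_m]$.

A finite set $\mathcal H$ of integral linear forms on $\R^r$, containing the coordinates, divides $\R^r_{\geq0}$ into finitely many \emph{cells}, according to which forms are positive, zero or negative. The closures of the cells are rational polyhedral cones. We call them the \emph{cones} of $\mathcal H$.

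\begin{thm}\label{fan}
There are a set $\mathcal H$ as above and a finite set $\Lambda$ of primes with the following properties.
\begin{enumerate}[(1)]
\item If $w$ and $w'$ lie in a common cone, then for all $t,t'$
\[F_w^tM\cap F_{w'}^{t'}M=\sum_{w\cdot\alpha\geq t,\ w'\cdot\alpha\geq t'}I^\alpha M.\]
\item The kernel of $M[T_1,\dots,T_m]\to\gr_wM$ depends only on the cell containing $w$.
\item Every module $M/F_w^tM$ has a finite filtration with quotients $R/P$, $P\in\Lambda$. In particular, $\Ass(M/F_w^tM)\subseteq\Lambda$.
\end{enumerate}
\end{thm}

For $r=1$, part (3) is a theorem of Huneke and Smirnov \cite{HS}.

\begin{proof}
Put $f_0=1$ and define $\pi\colon E\to M$ by $xT^\beta\mapsto f^\beta x$. Let $K_D$ be the kernel of $\pi$ on $E_D$. Then $K=\bigoplus K_D$ is a graded submodule, and we take $G_1,\dots,G_s$ as in Proposition~\ref{universal}. Define the weight of an exponent by
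\[\langle w,\beta\rangle=\sum_{i\geq1}w_{\kappa(i)}\beta_i.\]
For given $w,t$ and all large $D$, the module $F_w^tM$ is the image of the span of the terms $xT^\beta\in E_D$ with $\langle w,\beta\rangle\geq t$. The same holds for $F_w^{>t}M$ with strict inequality.

Let $\mathcal H$ consist of the coordinates and the forms $w\mapsto\langle w,\beta-\gamma\rangle$, where $\beta$ and $\gamma$ are exponents of one element of some $G_k$. Let $\prec_w$ be the order that compares weights first and breaks ties lexicographically. The $\prec_w$-lowest terms of the elements of the $G_k$ depend only on the cell of $w$. By Lemma~\ref{open}, each cell therefore has a set $G$ among the $G_k$ that is a $\prec_w$-basis for all $w$ in the cell, and the modules $N_{w,\beta}=N_{\prec_w,\beta}$ depend only on the cell and on $\beta$. By continuity, for every $w$ in the closure of the cell,
\[\langle w,\gamma\rangle\geq\langle w,\beta_\varphi\rangle\quad\text{for all }\varphi\in G\text{ and all exponents }\gamma\text{ of }\varphi.\]
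So Lemma~\ref{normalform} applies to $G$ with $\lambda=\langle w,\cdot\rangle$ for all these $w$.

(1) Take the basis $G$ of a cell whose closure contains $w$ and $w'$, and let $x$ lie in the left-hand side. For large $D$, it has a preimage in $E_D$ whose exponents have $w$-weight at least $t$, and another whose exponents have $w'$-weight at least $t'$. The two preimages have the same reduced form, and by Lemma~\ref{normalform} its exponents satisfy both inequalities. So $x$ lies in the right-hand side. The other inclusion is trivial.

(2) Take the basis $G$ of the cell of $w$. For $\varphi\in G$, let $\varphi_w$ be the sum of the terms of least weight, with $T_0$ set equal to $1$. It depends only on the cell and lies in the kernel. We show that the $\varphi_w$ generate the kernel.

The kernel is graded by weight. Let $h$ be an element of it of pure weight $t$. Then $\pi(h)\in F_w^{>t}M$. So for large $D$ there is $\tilde h\in K_D$ whose exponents have weight at least $t$ and whose part of weight $t$ becomes $h$ on setting $T_0=1$. Since $\tilde h^{\mathrm{red}}=0$, Lemma~\ref{normalform} writes $\tilde h$ as a combination of elements $T^{\beta-\beta_\varphi}\varphi$ with $\langle w,\beta\rangle\geq t$. Now take the parts of weight $t$.

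(3) For large $D$ and $|\beta|=D$ put
\begin{equation}\label{chain}
M_\beta=\sum_{|\gamma|=D,\ \gamma\succeq_w\beta}f^\gamma M.
\end{equation}
These submodules, together with $0$, form a chain that starts at $M$ and passes through $F_w^tM$. By the definition of $N_{w,\beta}$, the quotient of $M_\beta$ by the next member is $M/N_{w,\beta}$. Each $N_{w,\beta}$ is generated by some of the coefficients of the elements of the $G_k$, so only finitely many modules $M/N_{w,\beta}$ occur. Choose a prime filtration of each, and let $\Lambda$ be the set of primes used.
\end{proof}

\begin{cor}[Concavity]\label{concave}
Take $M=R$. If $w$ and $w'$ lie in a common cone, then $\onu_{w+w'}(g)\geq\onu_w(g)+\onu_{w'}(g)$ for all $g\in R$.
\end{cor}
\begin{proof}
Theorem~\ref{fan}(1) gives $F_w^t\cap F_{w'}^{t'}\subseteq F_{w+w'}^{t+t'}$. Apply this to the powers of $g$.
\end{proof}

The functions $\onu_w$ detect integral dependence.

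\begin{lemma}\label{detect}
We have $g\in\overline{I^S}$ if and only if $\onu_w(g)\geq w(S)$ for all $w\in\R^r_{\geq0}$.
\end{lemma}
\begin{proof}
If $g\in\overline{I^S}$, an equation of integral dependence gives $b$ such that $g^{n+b}\in(I^S)^n\subseteq F_w^{nw(S)}$ for all $n$. Hence $\onu_w(g)\geq w(S)$. Conversely, let $v$ be a valuation on $R$. If $w_j\leq v(I_j)$ for all $j$, then $v(g)\geq\onu_w(g)\geq w(S)$. Letting $w_j$ tend to $v(I_j)$, we obtain $v(g)\geq v(I^S)$.
\end{proof}

\section{Associated primes and linear growth}\label{sec:growth}

We now come to the main result.

\begin{thm}\label{growth}
Let $\Lambda$ be as in Theorem~\ref{fan} for $M=R$. There is an integer $C$ such that, for every $S$ of degree at most $d$, we have $\Ass(R/\overline{I^S})\subseteq\Lambda$ and
\[\overline{I^S}=\bigcap_{P\in\Ass(R/\overline{I^S})}Q_P,\]
where $Q_P$ is $P$-primary and contains $P^{Cd}$.
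\end{thm}

We first record a standard criterion, cf.\ \cite{Y1}, and prove an Artin--Rees lemma.

\begin{lemma}\label{criterion}
Let $L$ be a finitely generated $R$-module and let $n\geq1$. Suppose that $H^0_P(L)\cap P^nL=0$ for all $P\in\Ass L$. Then $0=\bigcap_{P\in\Ass L}Q_P$, where $Q_P$ is a $P$-primary submodule containing $P^nL$.
\end{lemma}
\begin{proof}
Let $Q_P$ be the kernel of $L\to(L/P^nL)_P$. The target is non-zero and of finite length over $R_P$, so $Q_P$ is $P$-primary. If $\bigcap Q_P\neq0$, it contains an element $x$ whose annihilator is some $P\in\Ass L$. Choose $c\notin P$ with $cx\in P^nL$. Then $cx\in H^0_P(L)\cap P^nL=0$, a contradiction.
\end{proof}

Given an ideal $P$, apply Theorem~\ref{fan} to the $r+1$ ideals $I_1,\dots,I_r,P$ and the module $M$. Write the weights as $(w,s)$, and fix a finite generating set for each cone. Let $C_P\geq1$ be an integer such that
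\begin{equation}\label{CP}
e_j\leq C_P\,e_0\quad(1\leq j\leq r)\qquad\text{for each of these generators }(e,e_0)\text{ with }e_0>0.
\end{equation}

\begin{prop}[Linear Artin--Rees lemma]\label{AR}
Take $M=R$. For every $S$ of degree at most $d$ and every $n\geq0$,
\[\overline{I^S}\cap\overline{P^{\,n+C_Pd}}\subseteq\overline{I^SP^n}.\]
\end{prop}
\begin{proof}
Let $g$ lie in the left-hand side and let $(w,s)\in\R^{r+1}_{\geq0}$. Write $(w,s)$ as a non-negative combination of the generators of a cone containing it, and collect the generators with $e_0=0$ and with $e_0>0$ separately. This gives
\[(w,s)=(w',0)+(w'',s),\qquad w''_j\leq C_Ps\ \text{ for all }j,\]
with both summands in that cone. Since $S$ has degree at most $d$, we have $w(S)\leq w'(S)+C_Pds$. By Corollary~\ref{concave} and Lemma~\ref{detect},
\[\onu_{(w,s)}(g)\geq\onu_{(w',0)}(g)+\onu_{(w'',s)}(g)\geq w'(S)+(n+C_Pd)s\geq w(S)+ns.\]
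The claim follows from Lemma~\ref{detect} for the set $S\times\{n\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Put $J=I^S$. Let $P=(\overline J:g)$ be an associated prime of $\overline J$, and suppose that $P\notin\Lambda$. By prime avoidance, some $p\in P$ lies outside all members of $\Lambda$ that are contained in $P$. By Theorem~\ref{fan}(3), $p$ is a non-zero-divisor on every $R_P/F_w^tR_P$. Hence, computing in $R_P$, we have $\onu_w(pg)=\onu_w(g)$ for all $w$. Since $pg\in\overline J$, Lemma~\ref{detect} for $R_P$ gives $g\in\overline{JR_P}=\overline JR_P$. This contradicts $P=(\overline J:g)$. Thus $\Ass(R/\overline J)\subseteq\Lambda$.

Let $C=\max_{P\in\Lambda}C_P$. By Lemma~\ref{criterion} for $L=R/\overline J$, it remains to prove that
\[(\overline J:P^k)\cap P^{Cd}\subseteq\overline J\qquad\text{for all }P\in\Lambda\text{ and }k\geq1.\]
Let $g$ lie in the left-hand side and let $v$ be a valuation on $R$. If $v(P)=\infty$, then $v(g)=\infty$. Otherwise choose $p\in P$ with $v(p)=v(P)$. By Proposition~\ref{AR},
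\[p^kg\in\overline J\cap P^{k+Cd}\subseteq\overline{JP^k}.\]
So $kv(P)+v(g)\geq v(J)+kv(P)$. In both cases $v(g)\geq v(J)$, and therefore $g\in\overline J$.
\end{proof}

Unlike in Theorem~\ref{classical}, the components cannot always be taken to be integrally closed.

\begin{example}\label{quadratic}
In $k[x,y]$ take $I_1=(xy)$, $I_2=(x)$ and $n\geq2$. The ideal $J=I_1^n+I_2^{n+1}=x^n(x,y^n)$ is integrally closed. Suppose that $J=(x^n)\cap Q$ with $Q$ integrally closed and $y^{n^2-1}\in Q$. Since $\frac n{n+1}+\frac{n-1}{n^2-1}=1$, the monomial $x^ny^{n-1}$ is integral over $(x^{n+1},y^{n^2-1})\subseteq Q$. It then lies in $J$, which is false. So an integrally closed embedded component contains no power of $(x,y)$ below the $n^2$-th.
\end{example}

For the weighted ideals, integral closure is not needed.

\begin{thm}\label{weightedgrowth}
Let $\Lambda$ be as in Theorem~\ref{fan}. There is an integer $C$ with the following property. For all $w\in\R^r_{>0}$, $t>0$ and integers $d\geq t/\min_jw_j$, the submodule $F_w^tM\subseteq M$ has a primary decomposition in which each component is $P$-primary for some $P\in\Lambda$ and contains $P^{Cd}M$.
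\end{thm}
\begin{proof}
Fix $P\in\Lambda$. By Theorem~\ref{fan}(2), the $\gr_wM$ form a finite set of Noetherian $R[T_1,\dots,T_m]$-modules. By the usual Artin--Rees lemma, there is $c$ such that
\[H^0_P(\gr_wM)\cap P^c\gr_wM=0\qquad\text{for all }w.\]
Put $n=C_Pd+c$. By Lemma~\ref{criterion}, it suffices to show that if $x\in P^nM$ and $P^kx\subseteq F_w^tM$ for some $k$, then $x\in F_w^tM$.

Suppose not. The set $w\cdot\N^r$ is discrete, so $x\in F_w^{t'}M\setminus F_w^{>t'}M$ for some $t'<t$. The class $\xi$ of $x$ in $\gr_wM$ is non-zero and is killed by $P^k$.

The finitely many cones for $I_1,\dots,I_r,P$ are closed, so one of them contains $(w,0)$ and points $(w,s)$ with $s>0$. It has a generator $(e,e_0)$ with $e_0>0$. Now $x\in F_{(w,0)}^{t'}M\cap F_{(e,e_0)}^{ne_0}M$. By Theorem~\ref{fan}(1), $x$ lies in the sum of the modules $I^\alpha P^iM$ with
\[w\cdot\alpha\geq t'\quad\text{and}\quad e\cdot\alpha+e_0i\geq ne_0.\]
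If $w\cdot\alpha=t'$, then $|\alpha|\leq d$, and \eqref{CP} gives $i\geq n-C_Pd=c$. Hence $\xi\in P^c\gr_wM$, contradicting the choice of $c$.
\end{proof}

For $w=(1/a_1,\dots,1/a_r)$ we have $J_{ra}\subseteq F_w^r\subseteq J_a$, and the theorem applies to $F_w^r$ with $d=r\max_ja_j$.

\begin{rmk}
In Theorem~\ref{weightedgrowth}, the half-space $w\cdot\alpha\geq t$ cannot be replaced by an arbitrary Newton polyhedron. Let $R_0=k[t,x,y]/(xy(x-y)(x-ty))$ with $k$ of characteristic $p$. By \cite{Ka}, the ideals $(x^q,y^q)$, for $q$ a power of $p$, have infinitely many associated primes in total. In $R=R_0[z]$ take the four ideals $(x),(y),(z),(z)$. Let $\mathfrak a_q$ be the sum of the $I^\alpha$ over the lattice points of the Newton polyhedron with vertices $(q,0,1,0)$ and $(0,q,0,1)$. The part of $R/\mathfrak a_q$ of degree one in $z$ is $R_0/(x^q,y^q)$. So the $\mathfrak a_q$ also have infinitely many associated primes in total.
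\end{rmk}

\section{Counting Rees valuations}\label{sec:rees}

We recall Rees's theorem \cite[Theorems~10.1.6 and~10.2.2]{SH}. For a non-zero proper ideal $J$ of a Noetherian domain $A$, there is a finite set $\RV(J)$ of discrete valuations of the fraction field, non-negative on $A$, such that
\[\overline{J^n}=\{g\in A\mid v(g)\geq nv(J)\text{ for all }v\in\RV(J)\}\qquad(n\geq1).\]
Up to rescaling, $\RV(J)$ is contained in every other finite set with this property. It is the union of the sets $\RV(gA[J/g])$ for $g$ in a set of non-zero generators of $J$, where the unit ideal contributes nothing. For a principal ideal $\tau A$, the Rees valuations correspond to the height one primes containing $\tau$ in the normalization of $A$. Finally, the asymptotic Samuel function $\onu_J(g)=\lim_n\frac1n\sup\{k\mid g^n\in J^k\}$ equals $\min_{v\in\RV(J)}v(g)/v(J)$ by \cite[Lemma~10.1.5]{SH}.

\begin{thm}\label{count}
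Let $R$ be a domain. There is a constant $C$ such that $\#\RV(I^S)\leq C(\#S)^{\lfloor r/2\rfloor}$ whenever $I^S$ is non-zero and proper.
\end{thm}

We split most of the proof into two lemmas.

\begin{lemma}\label{principal}
Let $\tau$ be a non-zero non-unit in a Noetherian domain $A$. Then
\[\#\RV(\tau A)\leq\sum_{Q\in\Ass(A/\tau A)}\ell\big(H^0_Q(A_Q/\tau A_Q)\big).\]
\end{lemma}
\begin{proof}
Suppose that exactly $n$ Rees valuations have center $Q$. It suffices to prove that $n\leq\ell(H^0_Q(A_Q/\tau A_Q))$, and we may assume that $(A,Q)$ is local. By the Mori--Nagata theorem \cite[(33.10)]{Na}, the normalization $\overline A$ has finitely many maximal ideals. Our valuations correspond to $n$ of them that have height one.

Choose a finite $A$-subalgebra $B\subseteq\overline A$ in which the maximal ideals of $\overline A$ have distinct contractions. Let $\mathfrak n_1,\dots,\mathfrak n_n$ be the contractions of our $n$ ideals. The normalization of $B_{\mathfrak n_i}$ is local of dimension one, so $\dim B_{\mathfrak n_i}=1$. The product $H=\prod_i\widehat{B_{\mathfrak n_i}}$ is a direct factor of $B\otimes_A\widehat A$, and $n\leq\ell(H/\tau H)<\infty$.

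Choose $0\neq c\in A$ with $cB\subseteq A$. By flatness, $c$ and $\tau$ are non-zero-divisors on $B\otimes_A\widehat A$, so $H\cong cH\subseteq\widehat A$. Let $H'$ be the set of elements of $\widehat A$ that some power of $\tau$ multiplies into $cH$. Then $\tau^kH'\subseteq cH\subseteq H'$ for some $k$. Thus $H'\cong\tau^kH'$ is isomorphic to a submodule of finite colength in $H$, and the snake lemma gives $\ell(H'/\tau H')=\ell(H/\tau H)$. Since $\widehat A/H'$ has no $\tau$-torsion, $H'/\tau H'$ embeds in $\widehat A/\tau\widehat A$. Therefore
\[n\leq\ell\big(H^0_Q(\widehat A/\tau\widehat A)\big)=\ell\big(H^0_Q(A/\tau A)\big).\qedhere\]
\end{proof}

\begin{lemma}\label{oneweight}
Let $R$ be a domain and let the $I_j$ be non-zero. There is a constant $C_0$ with the following property. For each $0\neq w\in\N^r$ there is a set $\mathcal V_w$ of at most $C_0$ discrete valuations $v$ of the fraction field, non-negative on $R$ and with $v(I_j)\geq w_j$ for all $j$, such that $\onu_w=\min_{v\in\mathcal V_w}v$ on $R$.
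\end{lemma}
\begin{proof}
Let $\tau$ be a variable and consider the Noetherian domain
\[A=R[\tau,I_1\tau^{-w_1},\dots,I_r\tau^{-w_r}]=\bigoplus_{n\in\Z}F_w^n\tau^{-n}.\]
We have $\tau^nA\cap R=F_w^n$ and $A/\tau A=\gr_wR$. If $\tau$ is a unit, then $\onu_w=\infty$ and we take $\mathcal V_w=\emptyset$. Otherwise let $\mathcal V_w$ consist of the restrictions of the Rees valuations of $\tau A$, normalized to take the value $1$ on $\tau$. They satisfy $v(I_j)\geq w_j$, so they are non-trivial, and their minimum is $\onu_w$. The bound in Lemma~\ref{principal} depends only on the ring $\gr_wR$. By Theorem~\ref{fan}(2), only finitely many such rings occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
We may discard the zero ideals among the $I_j$, together with the elements of $S$ that involve them. For each cone $\sigma$ of Theorem~\ref{fan}, consider the rational polyhedral cone
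\[\Pi_\sigma=\{(w,t)\mid w\in\sigma,\ 0\leq t\leq w\cdot\alpha\text{ for all }\alpha\in S\}\subseteq\R_{\geq0}^{r+1}.\]
It is the cone over a polytope of dimension at most $r$ with at most $\#S+O(1)$ facets. By the Upper Bound Theorem \cite{Mc}, such a polytope has $O((\#S)^{\lfloor r/2\rfloor})$ vertices. Choose an integral generator $(e,t_e)$ of each extremal ray of each $\Pi_\sigma$. Note that $e\neq0$. Let $\mathcal V$ be the union of the sets $\mathcal V_e$, so that $\#\mathcal V=O((\#S)^{\lfloor r/2\rfloor})$.

Put $J=I^S$, and suppose that $v(g)\geq nv(J)$ for all $v\in\mathcal V$. For $v\in\mathcal V_e$ we have $v(J)\geq e(S)\geq t_e$, and so $\onu_e(g)\geq nt_e$. For $w\in\sigma$, the point $(w,w(S))$ is a non-negative combination of the generators $(e,t_e)$ of $\Pi_\sigma$. Corollary~\ref{concave} now gives $\onu_w(g)\geq nw(S)$. By Lemma~\ref{detect} for the $n$-fold sum $S+\dots+S$, we get $g\in\overline{J^n}$. So $\mathcal V$ determines all the $\overline{J^n}$, and therefore contains $\RV(J)$.
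\end{proof}

\begin{rmk}\label{sharp}
The exponent $\lfloor r/2\rfloor$ is attained for the ideals $I_j=(x_j)$ of $k[x_1,\dots,x_r]$. The cyclic polytope spanned by $N$ integral points of the moment curve has on the order of $N^{\lfloor r/2\rfloor}$ facets, none of them vertical. After a reflection, at least half of them are lower facets. An integral shear makes the inner normals of the lower facets positive, and a translation moves the vertex set $S$ into $\N^r$. These facets are then bounded facets of the Newton polyhedron of $I^S$, and each gives a Rees valuation \cite[\S10.3]{SH}.
\end{rmk}

\begin{cor}\label{shilov}
Let $\varpi$ be a non-zero-divisor in a Noetherian ring $A$, let $g_1,\dots,g_s\in A$, and let $\mathcal A=A[\varpi^{-1}]$ be the Tate ring with pair of definition $(A,\varpi)$. The number of points in the Shilov boundary of
\[\mathcal A\langle g_1^{a_1}/\varpi^{b_1},\dots,g_s^{a_s}/\varpi^{b_s}\rangle\]
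is bounded independently of the positive integers $a_i,b_i$.
\end{cor}
\begin{proof}
Put $b=\max_ib_i$, $J=(\varpi^b,\varpi^{b-b_1}g_1^{a_1},\dots,\varpi^{b-b_s}g_s^{a_s})$ and $B=A[J/\varpi^b]$. The ring in question is the completion of the Tate ring $B[\varpi^{-1}]$. It is zero if $\varpi$ is a unit in $B$. Otherwise, by \cite[Theorem~1.5]{Di}, its Shilov boundary is the set of normalized Rees valuations of $\varpi B$. Each of these is a Rees valuation of $J(A/\mathfrak q)$ for a minimal prime $\mathfrak q$ of $A$. Apply Theorem~\ref{count} to the ideals $(\varpi),(g_1),\dots,(g_s)$ of the finitely many domains $A/\mathfrak q$, with $\#S\leq s+1$.
\end{proof}

\section{Multiplicities and the asymptotic Samuel function}\label{sec:numerical}

In this section $I=I_1+\dots+I_r$.

\begin{thm}\label{mult}
Let $(R,\mathfrak m)$ be local, let $I$ be $\mathfrak m$-primary and let $M\neq0$ have dimension $\delta$. There are homogeneous polynomials $H_1,\dots,H_s\in\N[X_1,\dots,X_r]$ of degree $\delta$ such that
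\[e(J_a;M)=\min_kH_k(a)\qquad\text{for all }a\in\Z^r_{>0}.\]
\end{thm}
\begin{proof}
We use the notation of the proof of Theorem~\ref{fan}. Let $b\geq1$ bound the degrees of the elements of the $G_k$. Then $N_{w,\beta}$ depends only on the cell of $w$ and on the numbers $\min(\beta_i,b)$. For $w\in\R^r_{>0}$ and $\gamma\in\N^m$ put $\ell_w(\gamma)=\ell(M/N_{w,(b,\gamma)})$. We claim that, for all $u,w\in\R^r_{>0}$,
\begin{equation}\label{lengths}
\ell(M/F_u^tM)\leq\sum_{\gamma\in\N^m,\ \langle u,\gamma\rangle<t}\ell_w(\gamma),\qquad\text{with equality if }u=w.
\end{equation}
Indeed, take $D$ so large that $D-|\gamma|\geq b$ for all $\gamma$ in the sum. The chain \eqref{chain} induces a chain in $M/F_u^tM$. Its step at $\beta$ is a quotient of $M/N_{w,\beta}$, and is zero if $\langle u,\beta\rangle\geq t$. For $u=w$, the chain passes through $F_w^tM$, and equality holds. In particular all $\ell_w(\gamma)$ are finite.

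For $\gamma\in\{0,\dots,b\}^m$ put $A(\gamma)=\{i\mid\gamma_i=b\}$. The sets $\gamma+\N^{A(\gamma)}$ partition $\N^m$, and $\ell_w$ is constant on each. With $n=\#A(\gamma)$, the number of points of $\gamma+\N^{A(\gamma)}$ of $u$-weight less than $t$ is asymptotic to
\[\frac{t^n}{n!\,\prod_{i\in A(\gamma)}u_{\kappa(i)}}.\]
Since $F_w^t\supseteq I^{\lceil t/\min_j w_j\rceil}$, we have $\ell(M/F_w^tM)=O(t^\delta)$. So the equality in \eqref{lengths} forces $\ell_w(\gamma)=0$ when $\#A(\gamma)>\delta$. Define
\[H_w(X)=\sum_{\gamma\in\{0,\dots,b\}^m,\ \#A(\gamma)=\delta}\ell_w(\gamma)\prod_{i\in A(\gamma)}X_{\kappa(i)}.\]
This polynomial depends only on the cell of $w$.

Now let $u=(1/a_1,\dots,1/a_r)$. By \eqref{sandwich}, $\delta!\,\ell(M/F_u^tM)/t^\delta$ tends to $e(J_a;M)$. So \eqref{lengths} gives $e(J_a;M)\leq H_w(a)$ for all $w$, with equality for $w=u$.
\end{proof}

By \eqref{sandwich}, we also have $\onu_{J_a}=\onu_w$ for $w=(1/a_1,\dots,1/a_r)$. The following result therefore completes the proof of Theorem~\ref{main3}.

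\begin{thm}\label{samuel}
Let $g\in R$. On $\R^r_{>0}$, the function $w\mapsto\onu_w(g)$ is either identically infinite, or it is continuous and agrees at each point with one of finitely many rational linear forms.
\end{thm}
\begin{proof}
The function is increasing and homogeneous. So it is identically infinite, identically zero, or finite, positive and continuous. We may assume that we are in the last case. Then $g\in\sqrt I$, because $F_w^{>0}=I$.

Add $(g)$ to the list of ideals, and let $T$ be the variable corresponding to the generator $g$. We claim that, for $s>0$,
\[s<\onu_w(g)\iff T\text{ is nilpotent in }\gr_{(w,s)}R.\]
The right-hand side says that $g^n\in F_{(w,s)}^{>ns}$ for some $n\geq 1$, which clearly holds if $s<\onu_w(g)$. Conversely, such a containment gives an equation
\[g^n=hg^n+\sum_{i<n}c_ig^i,\qquad h\in I+(g),\quad c_i\in F_w^{>(n-i)s}.\]
Since $h\in\sqrt I$, we have $\onu_w(h)>0$. If $\rho=\onu_w(g)$ were at most $s$, then by \eqref{seminorm} every term on the right would have $\onu_w>n\rho$. But $\onu_w(g^n)=n\rho$. This proves the claim.

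By Theorem~\ref{fan}(2), the points $(w,s)$ with $0<s<\onu_w(g)$ lie in different cells from the point $(w,\onu_w(g))$. Hence one of the finitely many forms defining the cells vanishes at $(w,\onu_w(g))$ and has a non-zero coefficient of $s$. This expresses $\onu_w(g)$ as one of finitely many rational linear forms in $w$.
\end{proof}

We end with two questions that our arguments leave open.

\begin{question}
Let $R$ be excellent of finite dimension. Can the constant $C_P$ in Proposition~\ref{AR} be chosen independently of the ideal $P$?
\end{question}

\begin{question}
Let $I_1,\dots,I_r$ be homogeneous ideals in a polynomial ring over a field. Is the Castelnuovo--Mumford regularity of $\overline{I^S}$ bounded by a linear function of the degree of $S$?
\end{question}

\end{document}
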